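\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\spp}{sp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\et}{\textup{\'et}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A short proof of Mieda's injectivity criterion for the specialization map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
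Mieda's geometric approach to the explicit local Langlands correspondence rests on a criterion
for the cohomology of the reduction of an affinoid at infinite level to survive in the cohomology
of a tower. We give a short proof of this criterion. By lifting the reduction, we show that
every sufficiently deep layer of the affinoid is a finite cover of an affinoid with good reduction.
The criterion then follows from the trace map of this cover.
\end{abstract}

\section{Introduction}\label{sec:intro}
For a non-archimedean local field $F$, the supercuspidal part of the local Langlands correspondence
for $\GL_n(F)$ is realized in the $\ell$-adic cohomology of the Lubin-Tate tower
(\cite{Boy99}, \cite{HT01}). Pieces of the correspondence can also be seen in the cohomology of
explicit varieties over finite fields. Yoshida \cite{Yos10} found a Deligne-Lusztig variety in a model
of the first layer of the tower. Boyarchenko-Weinstein \cite{BW16}, Imai-Tsushima \cite{IT13} and
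Tokimoto \cite{Tok16} found further varieties by reducing affinoids at infinite level.
Mieda \cite{Mie16} linked the cohomology of such reductions to that of the tower, and in this way
computed the Langlands parameters of depth $0$ and simple supercuspidal representations.
Onishi \cite{Oni26} has recently used the same link in a partially ramified case.

The link is the following theorem, and our purpose is to simplify its proof.

\begin{thm}[{\cite[Theorem 1.1]{Mie16}}]\label{thm:main}
Let $k$ be a non-archimedean field, complete and algebraically closed, with valuation ring $k^\circ$
and with residue field $\kappa$ of characteristic $p>0$. Fix a pseudo-uniformizer $\varpi$ and
a prime $\ell\neq p$. Let a profinite group $K_0$ act on a flat, $\varpi$-adically complete
$k^\circ$-algebra $A$. Suppose that, in the sense of Assumption \ref{assump},
\begin{itemize}
 \item the generic fiber of $\Spf A$ is the limit of a Galois tower $\{X_K\}_K$ of smooth affinoids,
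       where $K$ runs through the open normal subgroups of $K_0$, and
 \item its special fiber is the perfection of an affine $\kappa$-scheme $Y$ of finite type.
\end{itemize}
\begin{enumerate}
 \item There is a specialization map
       \[
        \spp^*\colon H^i_c(Y,\Ql)\to \varinjlim_K H^i_c(X_K,\Ql)
       \]
       which is compatible with the automorphisms of $A$ of finite level.
 \item Suppose that $Y$ is smooth and that $\{X_K\}_K$ is open in a tower $\{Z_K\}_K$ of rigid spaces.
       If a subspace $V\subset H^i_c(Y,\Ql)$ injects into $H^i(Y,\Ql)$, then through $\spp^*$ it injects
       into both $\varinjlim_K H^i_c(Z_K,\Ql)$ and $\varinjlim_K H^i(Z_K,\Ql)$.
\end{enumerate}
\end{thm}
The precise statements are Definition \ref{defn:sp-tower}, Proposition \ref{prop:equivariance} and
Theorem \ref{thm:tower}. The applications in \cite[\S\S4--6]{Mie16} use nothing about $\spp^*$ beyond
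these statements and its compatibility with disjoint unions, a special case of
Proposition \ref{prop:functorial}. They go through unchanged, and we do not repeat them.

The idea of using the map $H^i_c(Y)\to H^i(Y)$ is due to Mieda and Tsushima. For an affinoid with
good reduction $Y$ the criterion is easy, since the affinoid and $Y$ have the same cohomology.
Affinoids of this kind are used by Tsushima \cite[\S4.1.2]{Tsu16} and, for other local Shimura
varieties, by Takaya \cite{Tak26}. The difficulty in Theorem \ref{thm:main} is that no $X_K$ is
assumed to have good reduction.

The proof in \cite{Mie16}, which is the only one we know of, overcomes this in two steps.
The first shows, for a possibly singular formal model, that specialization followed by
cospecialization is the Gysin map of the special fiber. This involves algebraizing the model and
comparing algebraic and analytic nearby cycles together with their trace maps. The second
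approximates $A$ by a filtered system of topologically finitely generated subalgebras.

We need neither step, because we never choose a formal model of $X_K$. The hypotheses show directly
that, for small $K$, the canonical reduction of $X_K$ is integral and surjective over $Y$.
Since $Y$ is smooth and affine, it lifts to a smooth formal scheme $\mathcal{Y}$, and the map to $Y$
lifts to a finite surjection from $X_K$ onto the generic fiber $W$ of $\mathcal{Y}$. Thus
\[
 H^i(Y,\Ql)\cong H^i(W,\Ql)\hookrightarrow H^i(X_K,\Ql),
\]
where the injectivity is the classical transfer argument for a finite cover. The lift need not respect
any group action, but this is harmless, as it is used only to prove injectivity.

The map $\spp^*$ itself is defined as a single pull-back, from a power of $\mathbb{P}^1_\kappa$ to the
compactification of $X_K$. This is in the spirit of the pseudo-compactifications of \cite{Mie14} and the
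specialization morphisms of Gaisin and Welliaveetil \cite{GW21}, but we do not use their comparison
theorems for compactly supported cohomology. The elementary Lemmas \ref{lem:power-bounded} and
\ref{lem:automorphism} are adapted from \cite[\S3]{Mie16} and are proved here in full.

Section \ref{sec:affinoid} constructs $\spp^*$ and proves the criterion for one affinoid.
Section \ref{sec:tower} passes to the tower.

\section{Specialization map: a single affinoid}\label{sec:affinoid}
We keep the notation $k$, $k^\circ$, $\kappa$, $\varpi$, $\ell$, write $\m$ for the maximal ideal of
$k^\circ$, and put $\Lambda=\Z/\ell^m\Z$. An affinoid algebra is a quotient $B$ of a Tate algebra over $k$.
As $\lvert k^\times\rvert$ is dense, its canonical reduction is $\overline{B}=B^\circ/\m B^\circ$.
For $\kappa$-schemes of finite type and for smooth affinoids, $H^i$ and $H^i_c$ with coefficients in $\Ql$
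are obtained from those with coefficients in $\Lambda$ by applying
$(\varprojlim_m-)\otimes_{\Z_\ell}\Ql$; for $H^i_c$ of a smooth affinoid, this agrees with Huber's
definition by \cite[Theorem 3.1]{Hub98}.

We rely on the following standard facts.
\begin{enumerate}
 \item[(F1)] An admissible formal $k^\circ$-scheme $\mathcal{P}$, with generic fiber $d(\mathcal{P})$ and
   special fiber $\mathcal{P}_\kappa$, has a morphism of sites
   $\lambda_{\mathcal{P}}\colon d(\mathcal{P})_\et\to\mathcal{P}_{\kappa,\et}$. It is functorial for adic
   morphisms, and the inverse image of an open formal subscheme is its generic fiber
   \cite[\S3.5]{Hub96}. If $\mathcal{P}$ is the completion of a smooth $k^\circ$-scheme, then
   $\lambda_{\mathcal{P}}^*\colon H^i(\mathcal{P}_\kappa,\Lambda)\to H^i(d(\mathcal{P}),\Lambda)$ is bijective
   (\cite[Theorem 3.5.13]{Hub96} and smooth base change; see also \cite[\S5]{Ber94}).
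 \item[(F2)] For an affinoid algebra $B$, the natural map
   $H^i(\Spec B,\Lambda)\to H^i(\Spa(B,B^\circ),\Lambda)$ is bijective \cite[Corollary 3.2.2]{Hub96}.
 \item[(F3)] A homomorphism $C\to B$ of affinoid algebras is finite if and only if
   $\overline{C}\to\overline{B}$ is integral, if and only if $C^\circ\to B^\circ$ is integral
   \cite[Theorem 6.3.5/1]{BGR84}. If $B$ is reduced, then $B^\circ$ is bounded, hence $\varpi$-adically
   complete and separated \cite[Theorem 6.2.4/1]{BGR84}.
 \item[(F4)] A smooth algebra over a quotient of a ring lifts to a smooth algebra over that ring
   (\cite[Tag 07M8]{Stacks}; this goes back to Elkik \cite{Elk73}). A homomorphism from a smooth algebra
   lifts along every surjection whose kernel consists of nilpotent elements \cite[Tag 07K4]{Stacks}.
\end{enumerate}

Throughout this section, $X=\Spa(B,B^\circ)$ is a smooth affinoid over $k$.

\begin{defn}
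A $\kappa$-subalgebra $R\subset\overline{B}$ is \emph{large} if it is finitely generated and
$\overline{B}$ is integral over $R$. A \emph{frame} of $R$ is a tuple $s=(s_1,\ldots,s_n)$ in $B^\circ$
whose residue classes generate $R$ as a $\kappa$-algebra.
\end{defn}

Fix a large subalgebra $R$ with a frame $s$, and put $Y=\Spec R$.
Let $B^+$ be the integral closure of $k^\circ+\m B^\circ$ in $B$. Then $X^c=\Spa(B,B^+)$ is the universal
compactification of $X$. If $j\colon X\hookrightarrow X^c$ is the open immersion, we have
$H^i_c(X,\Lambda)=H^i(X^c,j_!\Lambda)$ by definition \cite[\S\S5.1, 5.4]{Hub96}.

Put $P_n=(\mathbb{P}^1_\kappa)^n$, and let $\mathcal{P}_n$ be the completion of $(\mathbb{P}^1_{k^\circ})^n$.
The residue classes of $s$ embed $Y$ as a closed subscheme of $\A^n_\kappa$, and so give an immersion
$\iota_s\colon Y\to P_n$. The functions $s$ themselves map $X^c$ to the analytic affine $n$-space,
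which is open in $d(\mathcal{P}_n)$. Composing with $\lambda_{\mathcal{P}_n}$, we get a morphism of sites
\[
 \mu_s\colon X^c_\et\to P_{n,\et}.
\]

\begin{lem}\label{lem:support}
We have $\mu_s^{-1}(\A^n_\kappa)=X$ and $\mu_s^{-1}(\A^n_\kappa\setminus Y)=\varnothing$.
Consequently $\mu_s^*\iota_{s!}\Lambda=j_!\Lambda$.
\end{lem}

\begin{proof}
The open subset $\mu_s^{-1}(\A^n_\kappa)$ of $X^c$ is given by
$\lvert s_1\rvert,\ldots,\lvert s_n\rvert\le 1$, so it contains $X$. At each of its points, all elements of
the ring $k^\circ[s]+\m B^\circ$ have absolute value at most $1$. This ring is the preimage of $R$ in
$B^\circ$, so $B^\circ$ is integral over it. Hence the same bound holds on $B^\circ$, and the point lies in $X$.

The scheme $\A^n_\kappa\setminus Y$ is covered by the open sets $\{\overline{g}\neq 0\}$, where
$g\in k^\circ[T_1,\ldots,T_n]$ satisfies $g(s)\in\m B^\circ$. The inverse image of such a set is the locus
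$\lvert g(s)\rvert=1$ in $X$, which is empty.

Finally, write $\Lambda_U$ for the extension by zero of the constant sheaf on an open set $U$.
Then $\iota_{s!}\Lambda=\Lambda_{\A^n_\kappa}/\Lambda_{\A^n_\kappa\setminus Y}$, and the exact functor
$\mu_s^*$ takes $\Lambda_U$ to $\Lambda_{\mu_s^{-1}(U)}$.
\end{proof}

\begin{defn}
We define $\spp_s^*$ to be the pull-back
\[
 H^i_c(Y,\Lambda)=H^i(P_n,\iota_{s!}\Lambda)\xrightarrow{\mu_s^*}H^i(X^c,j_!\Lambda)=H^i_c(X,\Lambda).
\]
These maps are compatible as $m$ varies, and we use the same symbol for the resulting map with
coefficients in $\Ql$.
\end{defn}

\begin{prop}\label{prop:functorial}
Let $(B',R',s')$ be a second triple of the same kind, with associated spaces $X'$ and $Y'$.
Let $\phi\colon B\to B'$ be a finite continuous homomorphism which is semilinear over an automorphism
$\tau$ of $k^\circ$ and induces a finite homomorphism $R\to R'$. Write $f\colon X'\to X$ and
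$h\colon Y'\to Y$ for the induced morphisms. Then
\[
 f^*\circ\spp_s^*=\spp_{s'}^*\circ\,h^*.
\]
In particular, taking $\phi=\mathrm{id}$, we see that $\spp^*=\spp_s^*$ does not depend on the frame.
\end{prop}

\begin{proof}
The morphism $f$ extends to $f^c\colon X'^c\to X^c$. The inverse image of $X$ is $X'$ by (F3), and the
map $f^*$ on $H^i_c$ is the pull-back along $f^c$.

The concatenation $u=(\phi(s),s')$ is a frame of $R'$, say of length $n+n'$.
Let $q\colon P_{n+n'}\to P_n$ be the first projection followed by the automorphism of $P_n$ given by $\tau$.
Then $q\circ\iota_u=\iota_s\circ h$, and $q\circ\mu_u=\mu_s\circ f^c$ by (F1).
As $h$ is finite, $\iota_u(Y')$ is closed in $q^{-1}(\iota_s(Y))$, so there is a restriction map
$r\colon q^*\iota_{s!}\Lambda\to\iota_{u!}\Lambda$. On cohomology, $r\circ q^*$ is the pull-back along the
proper morphisms $Y'\to q^{-1}(\iota_s(Y))\to Y$, that is, $h^*$. By Lemma \ref{lem:support}, $\mu_u^*(r)$
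is an endomorphism of $j'_!\Lambda$. It fixes the section $1$ over $X'$, so it is the identity. Therefore
\[
 f^*\circ\spp_s^*=\mu_u^*\circ q^*=\mu_u^*\circ r\circ q^*=\spp_u^*\circ\,h^*.
\]
The same argument for the second projection $P_{n+n'}\to P_{n'}$, with identity maps in place of $f$ and $h$,
gives $\spp_{s'}^*=\spp_u^*$.
\end{proof}

We now come to the injectivity statement.

\begin{thm}\label{thm:affinoid}
If $Y$ is smooth over $\kappa$, there is an injective map $\theta$ which makes the following diagram
commute, the vertical maps being those that forget supports:
\[
 \xymatrix{
 H^i_c(Y,\Ql)\ar[r]^-{\spp^*}\ar[d]& H^i_c(X,\Ql)\ar[d]\\
 H^i(Y,\Ql)\ar[r]^-{\theta}& H^i(X,\Ql).
 }
\]
\end{thm}

\begin{lem}\label{lem:lift}
If $Y$ is smooth, there is a smooth $k^\circ$-algebra with reduction $R$ whose $\varpi$-adic completion $S$
admits a $k^\circ$-homomorphism $\phi\colon S\to B^\circ$ lifting the inclusion $R\subset\overline{B}$.
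The induced homomorphism from $C=S[1/\varpi]$ to $B$ is finite and injective.
\end{lem}

\begin{proof}
By (F4), $R$ lifts to a smooth $k^\circ$-algebra $S_0$. Each surjection in the sequence
\[
 \cdots\to B^\circ/\varpi^2B^\circ\to B^\circ/\varpi B^\circ\to\overline{B}
\]
has a kernel consisting of nilpotent elements. So $S_0\to R\subset\overline{B}$ lifts step by step,
and gives $\phi\colon S\to B^\circ$ on the completion $S$ of $S_0$, because $B^\circ$ is complete.

The inclusion $R\subset\overline{B}$ factors through $\overline{C}$, so $C\to B$ is finite by (F3).
For the injectivity, present $S$ as a quotient of $k^\circ\langle T_1,\ldots,T_n\rangle$. The corresponding
residue norm of an element of $C$ is attained by one of its preimages in $k\langle T_1,\ldots,T_n\rangle$
\cite[\S3.1, Proposition 5]{Bos14}. Hence a non-zero element of $C$ has a scalar multiple in
$S\setminus\m S$. This multiple has non-zero class in $R\subset\overline{B}$, so its image in $B$ is non-zero.
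\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affinoid}]
Take $S$, $C$ and $\phi$ as in Lemma \ref{lem:lift}. Put $\mathcal{Y}=\Spf S$ and
$W=d(\mathcal{Y})=\Spa(C,C^\circ)$, and let $f\colon X\to W$ be given by $\phi$. We define $\theta$ as the composite
\[
 H^i(Y,\Ql)\xrightarrow{\lambda_{\mathcal{Y}}^*}H^i(W,\Ql)\xrightarrow{f^*}H^i(X,\Ql).
\]

Choose a tuple $t=(t_1,\ldots,t_n)$ in $S$ lifting generators of $R$, and compute $\spp^*$ with the frame
$s=\phi(t)$. The tuple $t$ defines a morphism $\mathcal{Y}\to\mathcal{P}_n$ with special fiber $\iota_s$, so (F1) gives
\[
 \mu_s\circ j=\iota_s\circ\lambda_{\mathcal{Y}}\circ f.
\]
The maps that forget supports are $\iota_s^*$ and $j^*$. Hence the diagram commutes.

Since $\lambda_{\mathcal{Y}}^*$ is bijective by (F1), it remains to prove that $f^*$ is injective.
By (F2), we may replace $f$ by $\Spec B\to\Spec C$, which is finite and surjective.
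As $X$ and $W$ are smooth, $B$ and $C$ are finite products of regular domains.
For each component $\Spec C_\alpha$ of $\Spec C$, choose a component $\Spec B_\alpha$ of $\Spec B$ dominating it.
A finite extension of regular domains is flat: corresponding local rings have equal dimension by
going-down, so \cite[Theorem 23.1]{Mat86} applies. Thus $B_\alpha$ is locally free over $C_\alpha$, of some rank
$\delta_\alpha\ge 1$. By \cite[Expos\'e XVII, Th\'eor\`eme 6.2.3]{SGA4}, there is a trace map such that the composite
\[
 H^i(\Spec C_\alpha,\Lambda)\to H^i(\Spec B_\alpha,\Lambda)\xrightarrow{\mathrm{Tr}}H^i(\Spec C_\alpha,\Lambda)
\]
is multiplication by $\delta_\alpha$. So the kernel of $f^*$ on $H^i(W,\Z/\ell^m\Z)$ is killed by the positive
integer $\prod_\alpha\delta_\alpha$, which is independent of $m$. The same integer kills the kernel on the
projective limit, and $f^*$ becomes injective after tensoring with $\Ql$.
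\end{proof}

\begin{exa}
The smoothness of $Y$ cannot be dropped from Theorem \ref{thm:affinoid}. Take $B=k\langle T\rangle$ and
$R=\{g\in\kappa[T]\mid g(0)=g(1)\}$, so that $Y$ is a nodal curve. If $\nu\colon\A^1_\kappa\to Y$ is the
normalization, then $\nu_*\Lambda/\Lambda$ is a skyscraper sheaf of rank one at the node. Its sections map
isomorphically onto both $H^1_c(Y,\Lambda)$ and $H^1(Y,\Lambda)$. Thus $H^1_c(Y,\Ql)\to H^1(Y,\Ql)$ is an
isomorphism of lines, whereas $H^1(X,\Ql)=0$ by (F1).
\end{exa}

\section{Specialization map: a tower of affinoids}\label{sec:tower}
Let $A$ be a flat, $\varpi$-adically complete $k^\circ$-algebra on which a profinite group $K_0$ acts over
$k^\circ$. We discard the trivial case $A=0$. Let $\widetilde{A}$ be the integral closure of $A$ in
$A[1/\varpi]$. The letters $K$, $K'$, $K''$ stand for open normal subgroups of $K_0$.
The hypotheses of Theorem \ref{thm:main}, as made precise in \cite[\S3]{Mie16}, are the following.

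\begin{assump}\label{assump}
We are given an inductive system $\{B_K\}_K$ of affinoid algebras, with an action of $K_0/K$ on $B_K$ and
with equivariant transition maps, together with compatible $K_0$-equivariant continuous $k$-homomorphisms
$(B_K,B_K^\circ)\to(A[1/\varpi],\widetilde{A})$. We are also given a finitely generated $\kappa$-algebra $R$
and a $\kappa$-homomorphism $R\to A/\m A$. They satisfy these conditions.
\begin{enumerate}
 \item[(a)] Each $X_K=\Spa(B_K,B_K^\circ)$ is smooth over $k$.
 \item[(b)] For $K'\subset K$, the morphism $X_{K'}\to X_K$ is finite \'etale and Galois with group $K/K'$.
 \item[(c)] The map $\Spa(A[1/\varpi],\widetilde{A})\to\varprojlim_K X_K$ is a homeomorphism, and
            $\varinjlim_K B_K$ has dense image in $A[1/\varpi]$.
 \item[(d)] The map $R\to A/\m A$ identifies $A/\m A$ with the perfection $\varinjlim_{x\mapsto x^p}R$.
\end{enumerate}
We put $Y=\Spec R$.
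\end{assump}

Dividing $R$ by its nilradical changes neither its perfection nor the cohomology of $Y$, and every
automorphism of $R$ descends to the quotient. So we assume from now on that $R$ is reduced.

\begin{lem}\label{lem:power-bounded}
The map $B_K\to A[1/\varpi]$ is injective, and $B_K\cap\widetilde{A}=B_K^\circ$.
\end{lem}

\begin{proof}
By (b) and (c), each fiber of $\Spa(A[1/\varpi],\widetilde{A})\to X_K$ is a cofiltered limit of non-empty
finite sets, hence non-empty. So an element $b\in B_K$ that maps into $\widetilde{A}$ satisfies
$\lvert b\rvert\le 1$ on all of $X_K$, and therefore lies in $B_K^\circ$ \cite[Lemma 3.3 (i)]{Hub93}.
In particular, the kernel is a $k$-vector space contained in $B_K^\circ$. It is zero by (F3).
\end{proof}

We regard all the $B_K$ as subrings of $A[1/\varpi]$ and denote their union by $B_\infty$.

\begin{prop}\label{prop:large}
The rings $R$ and $\overline{B}_K$ inject into $\widetilde{A}/\m\widetilde{A}$. For every sufficiently
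small $K$, this makes $R$ a large subalgebra of $\overline{B}_K$.
\end{prop}

\begin{proof}
Every element of $\m\widetilde{A}$ has the form $ca$ with $0\neq c\in\m$ and $a\in\widetilde{A}$.
If $ca\in B_K$, then $a\in B_K\cap\widetilde{A}=B_K^\circ$. Hence $\overline{B}_K$ injects into
$\widetilde{A}/\m\widetilde{A}$. By density, any $a\in\widetilde{A}$ is congruent modulo $\varpi A$ to an
element of some $B_K$, and this element lies in $B_K\cap\widetilde{A}=B_K^\circ$. Thus
\[
 \widetilde{A}/\m\widetilde{A}=\bigcup_K\overline{B}_K.
\]
Both homomorphisms $R\to A/\m A\to\widetilde{A}/\m\widetilde{A}$ are integral and surjective on spectra:
the first is a perfection, and the second is a base change of the integral extension $A\subset\widetilde{A}$.
Their composite is therefore integral, and it is injective because $R$ is reduced.
Being finitely generated, $R$ lies in $\overline{B}_K$ for all sufficiently small $K$.
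\end{proof}

From now on we take $K$ small enough for Proposition \ref{prop:large} to apply.

\begin{defn}\label{defn:sp-tower}
The specialization map of the tower is the composite
\[
 \spp^*\colon H^i_c(Y,\Ql)\to H^i_c(X_K,\Ql)\to\varinjlim_{K'}H^i_c(X_{K'},\Ql),
\]
where the first arrow is the specialization map for $R\subset\overline{B}_K$. It is independent of $K$,
by Proposition \ref{prop:functorial} applied to the transition maps.
\end{defn}

As in \cite{Mie16}, a ring automorphism $\sigma$ of $A$ is \emph{of finite level} if
$\sigma(k^\circ)=k^\circ$ and $\sigma(A\cap B_\infty)=A\cap B_\infty$. It may act non-trivially on $k^\circ$.
Since $\sigma(\varpi)$ is again a pseudo-uniformizer, $\sigma$ extends to an automorphism of the topological
ring $A[1/\varpi]$. This extension preserves $\widetilde{A}$, $\m\widetilde{A}$ and
$B_\infty=(A\cap B_\infty)[1/\varpi]$.

\begin{lem}\label{lem:automorphism}
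Let $\sigma$ be of finite level. Given $K$, we have $\sigma(B_K)\subset B_{K'}$ for all sufficiently
small $K'$, and $\sigma\colon B_K\to B_{K'}$ is then continuous and finite.
\end{lem}

\begin{proof}
Choose finitely many elements generating a dense $k$-subalgebra of $B_K$, and take $K'$ such that $B_{K'}$
contains their images under $\sigma$. For $g\in K'$, the continuous maps
$\sigma,g\sigma\colon B_K\to A[1/\varpi]$ agree on this subalgebra, hence everywhere.
So $\sigma(B_K)$ lies in $(B_\infty)^{K'}$, which is $B_{K'}$ by (b).

Lemma \ref{lem:power-bounded} gives $\sigma(B_K^\circ)\subset B_{K'}^\circ$. As both subrings are open and
bounded, $\sigma\colon B_K\to B_{K'}$ is continuous. Finally, the first paragraph applied to $\sigma^{-1}$ gives
$K''\subset K$ with $B_K\subset\sigma^{-1}(B_{K'})\subset B_{K''}$. Since $B_{K''}$ is finite over the
noetherian ring $B_K$, so is $\sigma^{-1}(B_{K'})$.
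\end{proof}

The pull-backs along the resulting finite morphisms $X_{K'}\to X_K$ define the action of $\sigma$ on
$\varinjlim_K H^i_c(X_K,\Ql)$. Its inverse is the action of $\sigma^{-1}$.

\begin{prop}\label{prop:equivariance}
Let $\sigma$ be of finite level, and let $\overline{\sigma}$ be an automorphism of $R$ such that
$R\to A/\m A$ intertwines $\overline{\sigma}$ and $\sigma$. Then $\spp^*$ intertwines their actions on cohomology.
\end{prop}

\begin{proof}
The reduction of $\sigma\colon B_K\to B_{K'}$ is a restriction of the action of $\sigma$ on
$\widetilde{A}/\m\widetilde{A}$, so it induces $\overline{\sigma}$ on $R$. Now apply
Proposition \ref{prop:functorial}.
\end{proof}

This proves Theorem \ref{thm:main} (i). The next theorem contains (ii).

\begin{thm}\label{thm:tower}
Suppose that $Y$ is smooth over $\kappa$.
\begin{enumerate}
 \item The composite
       \[
        H^i_c(Y,\Ql)\xrightarrow{\spp^*}\varinjlim_K H^i_c(X_K,\Ql)\to\varinjlim_K H^i(X_K,\Ql)
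       \]
       has the same kernel as $H^i_c(Y,\Ql)\to H^i(Y,\Ql)$.
 \item Let $\{Z_K\}_K$ be a tower of separated taut adic spaces, locally of finite type over $k$, with proper
       transition maps. Let $X_K\hookrightarrow Z_K$ be compatible open immersions with
       $X_{K'}=X_K\times_{Z_K}Z_{K'}$ for $K'\subset K$. If $V\subset H^i_c(Y,\Ql)$ injects into $H^i(Y,\Ql)$,
       then it injects into $\varinjlim_K H^i_c(Z_K,\Ql)$ and into $\varinjlim_K H^i(Z_K,\Ql)$.
\end{enumerate}
\end{thm}

\begin{proof}
A class in $H^i_c(Y,\Ql)$ is killed by the composite in (i) if and only if its image in $H^i(X_K,\Ql)$
vanishes for some small $K$. By Theorem \ref{thm:affinoid}, this happens if and only if its image in
$H^i(Y,\Ql)$ vanishes.

For (ii), the map $H^i_c(X_K,\Ql)\to H^i(X_K,\Ql)$ factors as
\[
 H^i_c(X_K,\Ql)\to H^i_c(Z_K,\Ql)\to H^i(Z_K,\Ql)\to H^i(X_K,\Ql),
\]
compatibly with the transition maps. By (i), $V$ injects into the inductive limit of the last term.
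Hence it injects into the inductive limits of the two middle terms.
\end{proof}

\begin{rem}
Theorem \ref{thm:tower} also holds for the specialization map as constructed in \cite{Mie16}.
That construction uses a model $\mathcal{X}=\Spf A_0$ of $X_K$, with $A_0\subset A$, and a finite morphism
$\pi\colon\mathcal{X}_\kappa\to Y$ compatible with $R\to A/\m A$. After forgetting supports, it is the
pull-back along $\pi\circ\lambda_{\mathcal{X}}$. Let $s$ be a tuple in $A_0$ lifting the pull-backs under $\pi$
of generators of $R$. Then $s$ is a frame, and $\mu_s\circ j=\iota_s\circ\pi\circ\lambda_{\mathcal{X}}$ by (F1).
So the two constructions give the same map $H^i_c(Y,\Ql)\to H^i(X_K,\Ql)$, and the proof above uses
only this map.
\end{rem}

\end{document}
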